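# Eigenstates of Homogeneous Star Products on Cotangent Bundles: Positivity Implies Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homogeneous Weyl star product on a cotangent bundle $T^*Q$ converges on functions polynomial in the momenta. The resulting $*$-algebra has many positive functionals which do not come from wave functions. We prove that an eigenstate of a Schrödinger Hamiltonian always does come from a wave function, for every manifold $Q$ and for arbitrary smooth metrics, potentials and magnetic fields. Thus algebraic positivity alone determines the spectrum, the Aharonov–Bohm sectors and Dirac's monopole condition. For closed $Q$ we characterize all states given by wave functions and certify every point outside the spectrum by a sum of squares. No analyticity is assumed: the proof rests on a new integrability theorem, obtained from a Carleman estimate. An elliptic Hamiltonian of order eight shows that the restriction on the order cannot be dropped.

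## 1 Introduction

Deformation quantization [BFFLS78] aims to describe quantum mechanics inside the deformed algebra of observables, with no Hilbert space given in advance. In [BW98] states are defined as positive functionals, and Hilbert spaces arise from the GNS construction. The homogeneous star products of Bordemann, Neumaier and Waldmann [BNW98] were built to carry out this programme on cotangent bundles. The Schrödinger representation was recovered from a positive functional in [BNW99], and its magnetic versions in [BNPW03].

These results show that wave mechanics occurs among the algebraic solutions. For the programme to be predictive one also needs the converse: solving the eigenvalue problem algebraically should produce nothing else. This converse is the subject of the present paper.

Two flat examples illustrate the problem. Let $\omega$ be an eigenstate of the number operator $a^*a$ with eigenvalue $\nu$. Then $0\le\omega(a^{*k}a^k)=\nu(\nu-1)\cdots(\nu-k+1)$ for all $k$, which forces $\nu\in\mathbb N$. On the other hand, let $\varphi(r)$ be a bump function supported in an annulus in $\mathbb R^2$. The two-valued function $\varphi(r)e^{i\theta/2}$ defines a positive functional on all differential operators, with sharp angular momentum $\hbar/2$. No density matrix on $L^2(\mathbb R^2)$ has this property. So positivity by itself admits spurious states, a phenomenon known from the work of Nelson [Nel59] and Woronowicz [Wor70]. The question is whether the eigenvalue equation of a general Hamiltonian excludes them.

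We now describe the setting. Let $Q$ be a connected manifold with a torsion-free connection, a smooth positive density $\mu$ and a closed real two-form $B$. On the space $C^\infty_{pp}(T^*Q)$ of functions polynomial in the momenta, the Weyl product of [BNW98, Sec. 7] and its magnetic version [BNPW03] can be evaluated at $\lambda=\hbar>0$. We call the resulting $*$-algebra $\mathcal A$ and write its product by juxtaposition. The ideal of symbols with compact support in the direction of $Q$ is $\mathcal A_c$.

We use only the following description of $\mathcal A$, which may be taken as its definition. A local potential $A$, with $dA=B$ on $U$, gives a $*$-isomorphism $\varrho^A$ from $\mathcal A(U)$ onto the differential operators on $U$, with adjoints taken with respect to $\mu$. It turns degree in the momenta into order, and
$$\varrho^{A+d\phi}(f)=e^{i\phi/\hbar}\varrho^A(f)e^{-i\phi/\hbar}.$$

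A *Hamiltonian* is a real $H\in\mathcal A$ of degree two whose quadratic part is positive definite. A *$B$-bundle* is a Hilbert bundle over $Q$ with a unitary connection which is locally $U\times\mathcal K$ with $\nabla=d-\frac i\hbar A$. For $B=0$ these are the flat bundles, that is, the Aharonov–Bohm sectors. The algebra $\mathcal A$ acts on smooth sections of any $B$-bundle. A functional is called *physical* if
$$\omega(f)=\int_Q\langle\psi,f\psi\rangle\,\mu \tag{1.1}$$
for a smooth section $\psi$ of some $B$-bundle. Mixed states are included, since the fibre may be any Hilbert space.

We prove the following.

- **Eigenstates are physical** (Theorem 5.1). Let $\omega$ be a positive functional on $\mathcal A_c$ with $\omega(f(H-E))=0$ for all $f$. Then (1.1) holds with $H\psi=E\psi$. For closed simply connected $Q$, eigenstates therefore exist only if $B/2\pi\hbar$ is integral, and they are then exactly the density matrices on the eigenspaces of the Schrödinger operator.

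- **All physical states are characterized algebraically** (Theorem 6.2). For closed $Q$ they are exactly the limits of states of bounded energy. A growth condition on the numbers $\omega(H^{2k})$ alone suffices for a state to be physical.

- **Spectral gaps have algebraic certificates** (Theorem 6.3). For closed $Q$, a number $E$ is an eigenvalue in no $B$-bundle if and only if $-1=\sum a_j^*a_j+b(H-E)+(H-E)b^*$ for some $a_j,b\in\mathcal A$.

- **The order matters** (Proposition 7.1). On $S^4$ there is a strictly positive elliptic operator of order eight with an algebraic eigenstate of eigenvalue $0$.

Let us compare this with earlier work. The same constraints define the quantum mechanical bootstrap of [HHK20]. Zhou and Keren [ZK26] recently proved that they determine the true eigenstates for a class of polynomial Hamiltonians on $\mathbb R^d$; for the circle see [BM26]. The classical integrability criteria require essential self-adjointness or a dense set of analytic vectors [Nel59]; see [Mey17] for a modern account. In geometric form, Lempert and Szőke [LS14] proved that flat *analytic* fields of Hilbert spaces are bundles, and showed that flat smooth fields need not be.

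For analytic data our local theorem can be reduced to these results through estimates of Kotake–Narasimhan type [KN62]. For smooth data this route is closed, because even true eigenfunctions satisfy no analytic bounds. We replace Taylor coefficients by functionals adapted to the equation, and estimate them with the Carleman inequality of [EV03, NRT19]. This takes up Sections 2–4 and is the main part of the work.

**Convention.** The number $\hbar$ is fixed, and no formal series occur. Inner products are antilinear in the first argument. Repeated upper and lower indices are summed.

## 2 Gram forms and formal solutions

Let $U\subset\mathbb R^n$ be open and let $\mathcal D$ be the algebra of differential operators on $U$ with smooth complex coefficients. Fix
$$L=g^{ij}\partial_i\partial_j+b^i\partial_i+c\in\mathcal D$$
with $g$ real, symmetric and positive definite.

**Definition 2.1** A *Gram form* is a $C^\infty(U)$-sesquilinear map $G:\mathcal D\times\mathcal D\to C^\infty(U)$ with $G(X,X)\ge0$ and
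$$\partial_i\,G(X,X')=G(\partial_i\circ X,X')+G(X,\partial_i\circ X'). \tag{2.1}$$
It *solves* $L$ if $G(X,X'L)=0$ for all $X,X'$.

A smooth map $u$ into a Hilbert space with $Lu=0$ gives the example $G_u(X,X')=\langle Xu,X'u\rangle$.

**Theorem 2.2** *Every Gram form solving $L$ is locally equal to $G_u$ for a smooth Hilbert space valued solution of $Lu=0$.*

For $n=1$ this is the uniqueness theorem for linear ordinary differential equations, so we assume $n\ge2$. The proof is completed in Section 4. We first record how far $u$ is unique.

**Lemma 2.3** *Let $u$ be a Hilbert space valued solution on a connected open set. For every point $x$, the vectors $Xu(x)$ have the same closed span $\mathcal K_u$ as the values of $u$. If $u'$ is another solution and $G_u=G_{u'}$ at one point, then $u'=Tu$ for a unique unitary $T:\mathcal K_u\to\mathcal K_{u'}$.*

*Proof.* A solution vanishing to infinite order at a point vanishes identically [Aro57]. Apply this first to $\langle\kappa,u\rangle$, with $\kappa$ orthogonal to all $Xu(x)$. Then apply it to $u'-Tu$, where $T$ is defined by $Xu(x)\mapsto Xu'(x)$. $\square$

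The module $\mathcal J=\mathcal D/\mathcal DL$ is free over $C^\infty(U)$, with basis the $\partial^\alpha$ for $\alpha_n\le1$. The linear functionals on its fibre $\mathcal J_x$ are the *formal solutions* at $x$, that is, the Taylor series annihilated by $L$. The $m$-jet of a formal solution is freely determined by its coefficients with $\alpha_n\le1$ and $|\alpha|\le m$.

A Gram form solving $L$ descends to a positive semidefinite form on each $\mathcal J_x$. We denote the associated Hilbert space by $\mathcal K_x$.

The next lemma is classical (cf. [Ber55]).

**Lemma 2.4** *Given $x$ and $m$, there are finitely many solutions near $x$ whose $m$-jets, at every point close to $x$, form a basis of the $m$-jets of formal solutions.*

*Proof.* Under dilation about $x$, the suitably normalized operator $L$ converges to $L_0=g^{ij}(x)\partial_i\partial_j$. Take a basis of the polynomial solutions of $L_0$ of degree at most $m$. Solve the Dirichlet problem for the dilated operator on the unit ball with these boundary values. The solutions converge in $C^\infty$ to the polynomials. Hence their free coefficients are independent at $x$ for a sufficiently strong dilation, and so also nearby. $\square$

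The idea of the proof of Theorem 2.2 is visible for $L=\Delta$. The functions $\Phi_k=k!^{-2}\sum G(\partial_{i_1}\cdots\partial_{i_k},\partial_{i_1}\cdots\partial_{i_k})$ then satisfy $\Delta\Phi_k=2(k+1)^2\Phi_{k+1}$. By an argument going back to Bernstein, this gives $\Phi_k\le M^k$, so the Taylor series of the hypothetical $u$ converges. For general $L$ we construct other functions $\Phi_k$ which satisfy a similar inequality.

## 3 Multipoles

Choose coordinates centred at the point under consideration, with $g(0)=1$. After a dilation and multiplication by a constant, $L$ is defined near the closed unit ball and its coefficients are as $C^1$-close to those of $\Delta$ as we wish. We write $\mathbb B_\rho$ for the ball of radius $\rho$, and put $\mathbb B=\mathbb B_1$ and $r=|z|$.

Let $\zeta\in C_c^\infty(\mathbb B_{1/2})$ equal $1$ near $0$. For $|x|<\varepsilon$, with $\varepsilon$ small,
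$$F_x(z)=z+\zeta(z)\big(x+(g(x)^{1/2}-1)z\big)$$
is a diffeomorphism of $\mathbb B$ with $F_x(0)=x$, and $F_0=\mathrm{id}$. Define $P_x$ by $P_x(s\circ F_x)=(Ls)\circ F_x$. Its coefficients are $C^1$-close to those of $\Delta$, and its principal part at $z=0$ is exactly $\Delta$.

Let $S^m_p$ be the class of operators $\sum_{|\alpha|\le m}q_\alpha\partial^\alpha$ on $\mathbb B\setminus0$ with $|\partial^\beta q_\alpha|\le C_\beta\, r^{p+|\alpha|-|\beta|}$. Both indices add under composition, and a commutator has order one less than the product. The classes are stable under transposition. Uniformly in $x$,
$$P_x-\Delta\in S^2_{-1},\qquad \partial_x^\alpha P_x\in S^2_{-1}\quad(\alpha\neq0). \tag{3.1}$$

We use the weight
$$w=re^{-\gamma(r)},\qquad\gamma(r)=\int_0^r\frac{1-e^{-t}}t\,dt,$$
which satisfies $r/e\le w\le r$. Let $L^2_s$ be the space with norm $\|h\|_s=\|w^sh\|_{L^2(\mathbb B)}$. A second subscript restricts the domain of integration. The spaces $L^2_k$ and $L^2_{-k}$ are dual under the bilinear integral. The *multipoles of order $k$* are the elements of the closed subspace
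$$\mathcal M_k(x)=\{h\in L^2_k:\ P_x^th=0\text{ on }\mathbb B\setminus0\}.$$
Let $\Pi_k(x)$ be the orthogonal projection of $L^2_k$ onto it.

From now on $k\ge k_0$ is a large integer. The symbol $\lesssim$ hides constants independent of $k$ and $x$. The following estimates are proved in Appendix A.

**Lemma 3.1**

(a) *$\|Rv\|_{-k}\lesssim k^{m-3/2}\|P_xv\|_{-k}$ for $R\in S^m_{-3/2}$, $m\le2$, and $v\in C^\infty_c(\mathbb B\setminus0)$.*

(b) *$\|h-\Pi_kh\|_k\lesssim k^{-3/2}\|P_x^th\|_{k+3/2}$ for $h\in L^2_k$.*

(c) *$\Pi_k(x)$ is smooth in $x$, and $\|\partial_x^\alpha\Pi_k\|\lesssim k^{|\alpha|/2}$ for $|\alpha|\le2$.*

(d) *$\|Rh\|_{k-p,\mathbb B_{3/4}}\lesssim k^m\|h\|_k$ for $R\in S^m_p$ and $h\in\mathcal M_k(x)$.*

(e) *$\|\nabla q\|_{k+1,\mathbb B_{1/2}}\lesssim k\|q\|_k+k^{-1}\|P_x^tq\|_{k+2,\mathbb B_{3/4}}$ for $q$ smooth on $\mathbb B\setminus 0$.*

Let $\mathcal Y_k$ be the completion of $C_c^\infty(\mathbb B\setminus0)$ in the norm $\|P_xv\|_{-k}$. By (a) and (3.1) it does not depend on $x$ and lies in $H^2_0(\mathbb B)$. The subspace $P_x\mathcal Y_k\subset L^2_{-k}$ is closed, with annihilator $\mathcal M_k(x)$. Cutting off near $0$ shows that $\mathcal Y_k$ contains every $v\in C_c^\infty(\mathbb B)$ with $v=O(r^{k+2})$.

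A multipole $h\in\mathcal M_k(x)$ acts on formal solutions $s$ at $x$. Choose $v\in C_c^\infty(\mathbb B)$ with the same $(k+1)$-jet at $0$ as $s\circ F_x$, and put
$$\Lambda_x(h)s=\int h\,P_xv\,dz. \tag{3.2}$$
By the last remark this depends only on the $(k+1)$-jet of $s$. We thus obtain a bounded finite rank map $\Lambda_x:\mathcal M_k(x)\to\mathcal J_x$, compatible with the inclusions $\mathcal M_k\subset\mathcal M_{k+1}$.

**Lemma 3.2** $\ \bigcup_k\Lambda_x(\mathcal M_k(x))=\mathcal J_x$.

*Proof.* Suppose that a formal solution $s$ is annihilated by all multipoles. Let $v\in C_c^\infty(\mathbb B)$ have Taylor series $s\circ F_x$. For every $k$ we then have $P_xv=P_xy_k$ with $y_k\in\mathcal Y_k$. Since $P_x$ is close to $\Delta$, it is injective on $H_0^2(\mathbb B)$. Hence $v\in\mathcal Y_k$ for all $k$, and $s=0$ by Lemma 3.1(a). $\square$

Next we move the pole. Define
$$Z_i=(dF_x)^{-1}\partial_{x^i}F_x,\qquad V_ih=\operatorname{div}(hZ_i),\qquad D_i=\partial_{x^i}-V_i .$$
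The vector field $Z_i$ is supported in $\mathbb B_{1/2}$, and $Z_i(0)=g(x)^{-1/2}e_i$. For a smooth family $h(x)$ of distributions on $\mathbb B\setminus 0$, and a test function $\theta$ vanishing near $x$, integration by parts gives
$$\partial_{x^i}\int h\,(\theta\circ F_x)\,dz=\int (D_ih)\,(\theta\circ F_x)\,dz. \tag{3.3}$$

**Lemma 3.3** *For $\xi\in L^2_k$ put $h(x)=\Pi_k(x)\xi$. Then*
$$W_i\xi=D_ih,\qquad W\xi=g^{ij}(x)D_iD_jh$$
*define operators $L^2_k\to\mathcal M_{k+1}(x)$ with $\|W_i\|\lesssim k$ and $\|W\|\lesssim k^2$. Moreover $\Lambda(h)$ is a smooth section of $\mathcal J$, and*
$$\partial_i\circ\Lambda(h)=\Lambda(W_i\xi),\qquad g^{ij}\partial_i\circ\partial_j\circ\Lambda(h)=\Lambda(W\xi). \tag{3.4}$$

*Proof.* Applying (3.3) to test functions of the form $L\theta$ shows that $D_ih$ and $D_iD_jh$ are annihilated by $P_x^t$. Let $\|\xi\|_k=1$. Since $V_i\in S^1_{-1}$, parts (c) and (d) of Lemma 3.1 give $\|D_ih\|_{k+1}\lesssim k$. Next, with $\partial_i$ denoting $x$-derivatives,
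$$D_iD_jh=\partial_i\partial_jh-(\partial_iV_j)h-V_i\partial_jh-V_j\partial_ih+V_iV_jh .$$
The first two terms are $O(k)$ in $L^2_{k+1}$. Since $P_x^t\partial_jh=-(\partial_jP_x^t)h$, parts (c), (d) and (e) bound the next two by $O(k^{3/2})$. The last term lies in $L^2_{k+2}$. Furthermore $g^{ij}(x)V_iV_j-P_x^t\in S^2_{-1}$, so (d) gives $\|g^{ij}V_iV_jh\|_{k+1}\lesssim k^2$.

Now let $s$ be a true solution near a point $x_1$, and let $\chi$ be a cutoff equal to $1$ near $x_1$. For $x$ near $x_1$,
$$\Lambda_x(h)s=\int h\,\big(L(\chi s)\circ F_x\big)\,dz, \tag{3.5}$$
and $L(\chi s)$ vanishes near $x_1$. By Lemma 2.4, both smoothness and identities in $\mathcal J$ can be tested on such $s$. So (3.4) follows from (3.3). $\square$

The decisive fact is a converse: every multipole of order $k+1$ arises, with uniform bounds, by moving multipoles of order $k$.

**Proposition 3.4** *For large $k$ there are linear maps $S_0,S_1,\dots,S_n:\mathcal M_{k+1}(x)\to\mathcal M_k(x)$ with*
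$$\|S_0\|\lesssim1,\qquad\|S_i\|\lesssim k^{-1}\ \ (i\ge1),\qquad\Big\|\,\mathrm{id}-S_0-\sum_{i=1}^nW_iS_i\Big\|\le\tfrac12,$$
*the last norm being the operator norm on $\mathcal M_{k+1}(x)$.*

*Proof.* Fix $x$, and write $P^t=P_x^t=\Delta+R$ with $R\in S^2_{-1}$. Let $\chi=\chi_0(z/\rho)$, where $\chi_0\in C^\infty_c(\mathbb B)$ equals $1$ near $0$ and $\rho<1/2$ will be chosen at the end. Constants depending on $\rho$ are written $C_\rho$; all others are independent of $\rho$. Put
$$\eta=(\rho+C_\rho/k)^{1/2},$$
where $C_\rho\ge 1$ may increase from line to line.

Let $h\in\mathcal M_{k+1}(x)$ with $\|h\|_{k+1}=1$, and set $f=\chi h$. The function $\chi$ lies in $S^0_0$ uniformly in $\rho$. The commutator $[P^t,\chi]$ has order one and is supported in an annulus, and $P^tf=[P^t,\chi]h$. So Lemma 3.1(d) gives, for $R'\in S^m_p$ and any fixed $j$,
$$\|R'f\|_{k+1-p}\lesssim k^m,\qquad\|R'P^tf\|_{k+j}\le C_\rho k^{m+1}. \tag{3.6}$$
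Since $w\le\rho$ on the support of $f$, it follows that
$$\|\Delta f\|_{k+3}\le\|P^tf\|_{k+3}+\rho\|Rf\|_{k+2}\lesssim k^2\eta^2. \tag{3.7}$$

*Step 1: $f$ is almost homogeneous of degree $-k$.* Let $\vartheta=r\partial_r$ and $f_1=e^{-(k+1)\gamma}f$. We work for the moment in $L^2(r^{2k+2}dz)$. As $r\gamma'$ and $r^2\gamma''$ are $O(r)$, (3.6) and (3.7) give $\|r^2\Delta f_1\|\lesssim k^2\eta^2$.

The operator $T=\vartheta+k+1+n/2$ is skew-symmetric in this space, and
$$r^2\Delta=\vartheta^2+(n-2)\vartheta+\Delta_{S^{n-1}}=N-(2k+4)T,$$
where $N$ is symmetric and commutes with $T$. Therefore $(2k+4)\|Tf_1\|\le\|r^2\Delta f_1\|$. There are no boundary terms at $0$, because by (3.6) all derivatives $r^{|\alpha|}\partial^\alpha f_1$ are square integrable. Returning to $f$, we obtain
$$\|(\vartheta+k)f\|_{k+1}\lesssim k\eta^2 .$$

The formal adjoint of $\vartheta$ in $L^2_{k+1}$ is $\vartheta^\dagger=-\vartheta-n-(2k+2)e^{-r}$. By (3.6),
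$$\|(\vartheta^2-k^2)f\|_{k+1}^2=\big\langle(\vartheta+k)f,\ (\vartheta^\dagger-k)(\vartheta^2-k^2)f\big\rangle\lesssim k\eta^2\cdot k^3. \tag{3.8}$$

*Step 2: $f$ is almost a divergence.* The special conformal generators
$$K_l=2z_l\vartheta+(n-2)z_l-r^2\partial_l\in S^1_1$$
satisfy
$$\Delta K_l=(K_l+4z_l)\Delta,\qquad\sum_l\partial_lK_l=2\vartheta^2+(3n-4)\vartheta+n(n-2)-r^2\Delta .$$
Put $b_l=K_lf/2k^2$. By (3.6), (3.7) and (3.8),
$$\|b_l\|_k\lesssim k^{-1},\qquad\Big\|\sum_l\partial_lb_l-f\Big\|_{k+1}\lesssim\eta. \tag{3.9}$$

*Step 3: the $b_l$ are almost multipoles.* We have
$$P^tK_l=(K_l+4z_l)P^t+[R,K_l]-4z_lR ,$$
and the last two terms belong to $S^2_0$. Hence $\|P^tb_l\|_{k+1}\le C_\rho$ by (3.6). For $q_l=b_l-\Pi_kb_l$, Lemma 3.1(b) and (e) give
$$\|q_l\|_k\le C_\rho k^{-3/2},\qquad\|\nabla q_l\|_{k+1,\mathbb B_{1/2}}\le C_\rho k^{-1/2}. \tag{3.10}$$

*Step 4: the maps $S_i$.* Define
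$$S_ih=-\sum_l(g(x)^{1/2})_{il}\,\Pi_kb_l,\qquad S_0h=\Pi_k\big((1-\chi)h\big).$$
Then $\|S_i\|\lesssim1/k$ for $i\ge1$, and $\|S_0\|\le C_\rho$. The operator $\tilde V_l=\sum_i(g(x)^{1/2})_{il}V_i$ is supported in $\mathbb B_{1/2}$, and $\tilde V_l-\partial_l\in S^1_0$. By the definition of $W_i$,
$$\sum_iW_iS_ih=\sum_l\partial_lb_l+\sum_l(\tilde V_l-\partial_l)b_l-\sum_l\tilde V_lq_l+\sum_i(\partial_{x^i}\Pi_k)S_ih .$$
We estimate the four terms in $L^2_{k+1}$.

- The first is $f+O(\eta)$, by (3.9).
- The second is $O(1)$ in $L^2_k$ by (3.6) and is supported in $\mathbb B_\rho$. Hence it is $O(\rho)$.
- The third is at most $C_\rho k^{-1/2}$, by (3.10).
- The fourth is $O(k^{-1/2})$, by Lemma 3.1(c).

Finally, $P^t((1-\chi)h)=-P^tf$. So Lemma 3.1(b) and (3.6) give $\|(1-\chi)h-S_0h\|_k\le C_\rho k^{-1/2}$. Altogether
$$\Big\|h-S_0h-\sum_iW_iS_ih\Big\|_{k+1}\lesssim\eta .$$
Choose first $\rho$ small and then $k_0$ large. $\square$

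## 4 Integrability of Gram forms

Let $G$ be a Gram form solving $L$ near $0$. Regard $\Lambda_x$ as a map into $\mathcal K_x$, and define the squared Hilbert–Schmidt norm
$$\Phi_k(x)=\big\|\Lambda_x|_{\mathcal M_k(x)}\big\|^2_{HS}=\|\Lambda_x\Pi_k(x)\|_{HS}^2 .$$
By (3.5) and Lemma 2.4, $\Lambda\Pi_k$ is locally a finite sum $\sum_\alpha\ell_\alpha(x)\partial^\alpha$, where each $\ell_\alpha$ is a smooth map into the dual of $L^2_k$. So $\Phi_k$ is smooth and can be differentiated by means of (2.1).

**Proposition 4.1** *There are $M\ge1$ and a neighbourhood of $0$ on which $\Phi_k\le M^k$ for all $k\ge k_0$.*

*Proof.* From (2.1) and (3.4),
$$g^{ij}\partial_i\partial_j\Phi_k=2g^{ij}\operatorname{Re}\langle\Lambda W_i,\Lambda W_j\rangle_{HS}+2\operatorname{Re}\langle\Lambda\Pi_k,\Lambda W\rangle_{HS}.$$
By Lemma 3.3 the last term is $O\big(k^2(\Phi_k\Phi_{k+1})^{1/2}\big)$. Composing Proposition 3.4 with $\Lambda$ gives
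$$\Phi_{k+1}^{1/2}\le C\Phi_k^{1/2}+Ck^{-1}\sum_i\|\Lambda W_i\|_{HS}+\tfrac12\Phi_{k+1}^{1/2}.$$
Together these yield, with constants $c,C>0$ independent of $k$,
$$g^{ij}\partial_i\partial_j\Phi_k\ \ge\ ck^2\,\Phi_{k+1}-Ck^2\,\Phi_k. \tag{4.1}$$

Let $0\le\theta\le1$ be a cutoff equal to $1$ near $0$, and put $I_k=\int\theta^{2k-2}\Phi_k$. Multiply (4.1) by $\theta^{2k}$ and integrate by parts. Since $|\partial_i\partial_j(g^{ij}\theta^{2k})|\lesssim k^2\theta^{2k-2}$, we get $I_{k+1}\lesssim I_k$. Thus $I_k$ grows at most exponentially.

By (4.1), $\Phi_k$ is also a nonnegative subsolution of $g^{ij}\partial_i\partial_j+Ck^2$. The local maximum principle [GT01, Thm. 9.20], on balls of radius comparable to $1/k$, gives $\Phi_k(x)\lesssim k^nI_k$ near $0$. $\square$

*Proof of Theorem 2.2.* We first construct $u$ with $G_u=G$ at the origin, and then show that equality propagates.

*Construction of $u$.* By Borel's lemma there is $v\in C_c^\infty(\mathbb B,\mathcal K_0)$ such that $\partial^\alpha v(0)$ is the class of $\partial^\alpha$ in $\mathcal K_0$. Its Taylor series is a formal solution, and $Xv(0)$ is the class of $X$ for every $X\in\mathcal D$. Applying (3.2) to the components of $v$ gives $\Lambda_0(h)=\int h\,Lv$ in $\mathcal K_0$.

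Since $\mathcal M_k(0)$ is the annihilator of $L\mathcal Y_k$, the number $\Phi_k(0)^{1/2}$ is the distance of $Lv$ from $L\mathcal Y_k\otimes\mathcal K_0$. Hence there are $y_k\in\mathcal Y_k\otimes\mathcal K_0$ with
$$\|L(v-y_k)\|_{-k}\le M^k .$$
Lemma 3.1(a), summed over components, gives $\|y_{k+1}-y_k\|_{-k}\lesssim M^k$. With $\sigma=1/2M$ it follows that
$$\|y_{k+1}-y_k\|_{-l,\mathbb B_\sigma}\lesssim\sigma^{-l}\,2^{-k}\qquad(k\ge l).$$

So the $y_k$ converge on $\mathbb B_\sigma$ to a function $y$ with $\|y\|_{-l,\mathbb B_\sigma}<\infty$ for every $l$. Also $L(v-y_k)\to0$ in $L^2(\mathbb B_\sigma)$. Therefore $u=v-y$ solves $Lu=0$ on $\mathbb B_\sigma$, and it is smooth by elliptic regularity. Then $y$ is smooth too, and it vanishes to infinite order at $0$. Thus $u$ and $v$ have the same Taylor series, which means that $G_u=G$ at $0$.

*Propagation.* Put $G'=G-G_u$ and
$$N_k(x)=\sup\big\{\,|G'_x(\Lambda h,\Lambda h')|:\ h,h'\in\mathcal M_k(x),\ \|h\|_k,\|h'\|_k\le1\big\}.$$
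Then $N_k(0)=0$. Proposition 4.1, applied to both $G$ and $G_u$, gives $N_k\le M_1^k$ near $0$ for some $M_1$.

The form $G'$ satisfies (2.1). Differentiate $G'(\Lambda\Pi_k\xi,\Lambda\Pi_k\xi')$ along the segment from $0$ to $x$, and use $\|W_i\|\lesssim k$. This gives
$$N_k(x)\le Ck|x|\int_0^1N_{k+1}(tx)\,dt .$$
Iterating $m$ times,
$$N_k(x)\le(C|x|)^m\,\frac{k(k+1)\cdots(k+m-1)}{m!}\,M_1^{k+m}\le(2M_1)^k(2CM_1|x|)^m .$$
For small $|x|$ we let $m\to\infty$ and obtain $N_k(x)=0$ for all $k$. By Lemma 3.2, $G=G_u$ near $0$. $\square$

## 5 Eigenstates and the spectrum

We return to the algebra $\mathcal A$ of an arbitrary connected manifold $Q$. A functional is *positive* if $\omega(f^*f)\ge0$ for all $f$. No continuity is assumed.

**Theorem 5.1** *Let $H$ be a Hamiltonian and $E\in\mathbb R$. For a linear functional $\omega$ on $\mathcal A_c$ the following are equivalent.*

1. *$\omega$ is positive, and $\omega(f(H-E))=0$ for all $f\in\mathcal A_c$.*
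2. *$\omega$ is given by (1.1), where $\psi$ is a smooth section of a $B$-bundle with $H\psi=E\psi$.*

*The bundle can be chosen so that the vectors $(f\psi)(x)$ are dense in each fibre. The bundle and $\psi$ are then unique up to isomorphism.*

*Proof.* Integration by parts shows that 2 implies 1. Assume 1. Work in a chart $U$ with a potential $A$ and with $\mu=dx$, and identify $\mathcal A(U)$ with $\mathcal D$ through $\varrho^A$. For $X,X'\in\mathcal D$ define
$$G(X,X'):\ \varphi\longmapsto\omega(X^*\varphi X'),\qquad\varphi\in C_c^\infty(U).$$

Let $\varphi\ge0$ and $\delta>0$, and let $\theta$ be a real cutoff equal to $1$ on the support of $\varphi$. Then $\varphi+\delta\theta^2=(\theta\sqrt{\varphi+\delta})^2$. Letting $\delta\to0$ shows that $G(X,X)$ is nonnegative on nonnegative test functions, so it is a positive Radon measure. By polarization, every $G(X,X')$ is a measure.

The relations $[\partial_i,\varphi]=\partial_i\varphi$ and $\partial_i^*=-\partial_i$ give (2.1) in the sense of distributions. Hence all derivatives of $G(X,X')$ are measures, and so $G(X,X')$ is smooth. Thus $G$ is a Gram form, and it solves $L=E-\varrho^A(H)$.

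The functions $G(f,f')$, for $f,f'\in\mathcal A$, depend neither on the chart nor on the potential. Let $\mathcal H_x$ be the Hilbert space obtained from $\mathcal A$ and the form $G_x$, and let $\psi(x)$ be the class of $1$. By Theorem 2.2, locally $G=G_u$ with $Lu=0$. By Lemma 2.3, the maps
$$f\mapsto(\varrho^A(f)u)(x)$$
identify the spaces $\mathcal H_x$ unitarily with the fixed space $\mathcal K_u$. They send $\psi$ to $u$.

If $u'$ is such a solution for the potential $A+d\phi$, then $e^{-i\phi/\hbar}u'$ is one for $A$. By Lemma 2.3, $u'=e^{i\phi/\hbar}Tu$ with a locally constant unitary $T$. So these identifications make $\mathcal H$ a $B$-bundle, in which $\psi$ is smooth and $H\psi=E\psi$.

For $f$ supported in $U$ we have $\omega(f)=\int G(1,f)\,\mu$. A partition of unity now gives (1.1). Uniqueness follows from Lemma 2.3, since $\omega$ determines $G$. $\square$

**Corollary 5.2** *If a nonzero functional as in Theorem 5.1 exists, then $\int_{S^2}B\in2\pi\hbar\mathbb Z$ for every smooth map $S^2\to Q$.*

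*Proof.* In a nonzero $B$-bundle, the holonomy around the boundary of a disc is the scalar $\exp(\frac i\hbar\int B)$. Apply this to a disc whose boundary is mapped to a point. $\square$

For closed $Q$ we have $\mathcal A_c=\mathcal A$. A *state* is then a positive functional with $\omega(1)=1$.

**Corollary 5.3** *Let $Q$ be closed and simply connected.*

1. *If $B/2\pi\hbar$ is not integral, $H$ has no eigenstate at all.*
2. *Otherwise let $\mathcal L$ be the $B$-bundle of rank one. An eigenstate with eigenvalue $E$ exists if and only if $E$ lies in the spectrum of $H$ on $L^2(Q,\mathcal L)$. The eigenstates are exactly the functionals $\operatorname{tr}(\hat\rho f)$, with $\hat\rho$ a density matrix on the corresponding eigenspace.*

*Proof.* The first part follows from Corollary 5.2 and the Hurewicz theorem. In the second case $\mathcal H\otimes\mathcal L^{-1}$ is flat, hence trivial. So $\psi=\sum\psi_j\otimes e_j$, with orthonormal $e_j$ and eigensections $\psi_j$ of $\mathcal L$. Take $\hat\rho=\sum|\psi_j\rangle\langle\psi_j|$. The converse is clear. $\square$

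## 6 Physical states and sums of squares

In this section $Q$ is closed and $H$ is a Hamiltonian. We write $f\preceq f'$ if $f'-f$ is a finite sum of elements $a^*a$.

Using local orthonormal frames and a partition of unity, choose $X_1,\dots,X_N\in\mathcal A$ of degree one such that $H-\sum X_j^*X_j$ has degree at most one. Put $\sigma_m=\sum Y^*Y$, where $Y$ runs over all words of length at most $m$ in the $X_j$. In particular $\sigma_0=1$.

**Lemma 6.1** *If $f$ has degree at most $m$, then $f^*f\preceq C\sigma_m$ for some $C$. For all real $E$ and all $m$ there is $C$ with*
$$\sigma_{m+1}\preceq C\big(\sigma_m+(H-E)\sigma_m(H-E)\big). \tag{6.1}$$
*Consequently $\sigma_m\preceq C\sum_{j\le m}H^{2j}$.*

*Proof.* The symbols of the $X_j$ span every tangent space. So $f=\sum\varphi_YY$ with $\varphi_Y\in C^\infty(Q)$. Since $|\varphi_Y|^2\preceq\sup|\varphi_Y|^2+1$, the first claim follows from the Cauchy–Schwarz inequality.

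Next, $(\sum X_j^*X_j)Y=Y(H-E)+f_Y$, where $f_Y$ has degree at most $m+1$. Hence
$$\sigma_{m+1}=1+\sum_Y\operatorname{Re}\big(Y^*Y(H-E)+Y^*f_Y\big).$$
Apply $2\operatorname{Re}a^*b\preceq t^{-1}a^*a+t\,b^*b$ with small $t>0$, and absorb the terms $f_Y^*f_Y$ on the left. This proves (6.1). The last claim follows by induction, with $E=0$. $\square$

We say that a state has *bounded energy* if $\omega(H^{2k})\le C^k$ for some $C$ and all $k\ge1$.

**Theorem 6.2**

1. *If a state satisfies $\omega(H^{2k})\le C^k(4k)!$ for some $C$ and all $k\ge1$, then it is physical.*
2. *A state is physical if and only if it is the pointwise limit of a sequence of states of bounded energy.*

*Proof.* 1. We use the familiar device of adding a variable. Let $\Omega$ be the cyclic vector of the GNS representation. Complete the representation space in the seminorms $\xi\mapsto\|f\xi\|$, $f\in\mathcal A$. The hypothesis gives $\|H^k\Omega\|\le C_1^k(2k)!$. By Lemma 6.1, the series
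$$u(t)=\sum_k\frac{t^{2k}}{(2k)!}H^k\Omega$$
converges with all derivatives, in every seminorm, on a fixed interval $I$ around $0$. It satisfies $(H-\partial_t^2)u=0$.

A symbol on $T^*(Q\times I)$ can be written as $F=\sum\varphi_{Y,j}(\cdot,t)\,Y\partial_t^j$. Functions on $Q$ act with norm at most their supremum, so $Fu$ is a smooth curve. For compactly supported $F$ define
$$\tilde\omega(F)=\int_I\langle u,Fu\rangle\,dt .$$
This functional is positive, and it is an eigenfunctional of the Hamiltonian $H-\partial_t^2$ on $Q\times I$. By Theorem 5.1 it is given by a smooth section $\Psi$.

Taking $F=\theta(t)f$ gives $\langle u(t),fu(t)\rangle=\int_{Q\times\{t\}}\langle\Psi,f\Psi\rangle\mu$ for all $t$. At $t=0$ this is (1.1).

2. Let $\omega$ be given by $\psi$. In the local trivializations $H$ is a scalar elliptic operator, so the usual elliptic estimates apply componentwise. Hence $H$ is essentially self-adjoint on smooth sections, and these form the common domain of all powers of its closure. The normalized sections $1_{[-j,j]}(H)\psi$ define states of bounded energy. By Lemma 6.1 they converge to $\omega$.

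Conversely, by part 1 it suffices to show that a limit of physical states $\omega_j$ is physical. Let $\psi_j$ be the corresponding sections. Fix a finite good cover with potentials $A_a$, where $A_a-A_b=d\phi_{ab}$. The $j$-th bundle has a fibre $\mathcal K_j$ and transition maps $e^{i\phi_{ab}/\hbar}T^j_{ab}$, with constant unitaries $T^j_{ab}$.

Each sequence $\omega_j(f^*f)$ is bounded. By the Sobolev inequality, every derivative of $\psi_j$ is therefore locally bounded, uniformly in $j$. Take the ultraproducts of the $\mathcal K_j$, the $T^j_{ab}$ and the $\psi_j$ along a free ultrafilter. This gives a $B$-bundle and a section $\psi$, which is smooth by Taylor's formula. By equicontinuity, $\langle\psi_j,f\psi_j\rangle\to\langle\psi,f\psi\rangle$ uniformly along the ultrafilter. So (1.1) holds for the limit. $\square$

Let $\mathcal C_E$ be the cone of all elements $\sum a_j^*a_j+b(H-E)+(H-E)b^*$ with $a_j,b\in\mathcal A$. We combine Theorem 5.1 with the usual separation argument for Archimedean cones (see [Sch09, Cim10]).

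**Theorem 6.3** *Let $f=f^*\in\mathcal A$. Suppose that $\int\langle\psi,f\psi\rangle\mu>0$ for every nonzero solution of $H\psi=E\psi$ in every $B$-bundle. Then $f\in\mathcal C_E$. In particular, $-1\in\mathcal C_E$ if and only if there is no such solution.*

*Proof.* By (6.1), $C\sigma_m-\sigma_{m+1}\in\mathcal C_E$ for some $C$. By induction, each $\sigma_m$ is dominated by a constant modulo $\mathcal C_E$. A Hermitian $a$ satisfies $\pm2a\preceq1+a^2\preceq C\sigma_m$ for suitable $m$ and $C$. So $1$ is an algebraic interior point of $\mathcal C_E$.

If $f\notin\mathcal C_E$, the Hahn–Banach theorem gives a Hermitian functional with $\omega\ge0$ on $\mathcal C_E$, $\omega(1)=1$ and $\omega(f)\le0$. Replacing $b$ by $\pm b$ and $\pm ib$ shows that $\omega(b(H-E))=0$ for all $b$. By Theorem 5.1, $\omega$ comes from an eigensection, contrary to the hypothesis.

Finally, the state of an eigensection is nonnegative on $\mathcal C_E$. So its existence excludes $-1\in\mathcal C_E$. $\square$

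## 7 Example: A spurious eigenvalue in higher order

Our proof used the Carleman estimate behind unique continuation. The following example shows that ellipticity and smoothness alone do not suffice.

By a theorem of Pliś [Pli61] (see also [Hör83, Sec. 13.6]), there are a fourth order elliptic operator $P$ on $\mathbb R^3$ with smooth coefficients and a nonzero $\varphi\in C_c^\infty(\mathbb R^3)$ with $P\varphi=0$.

**Proposition 7.1** *Let $Q=S^4$ and $B=0$. There is an elliptic $H=H^*\in\mathcal A$ of degree eight, with spectrum contained in $(0,\infty)$, and a state $\omega$ with $\omega(fH)=0$ for all $f\in\mathcal A$.*

*Proof.* Identify a tubular neighbourhood of a circle in $S^4$ with $\mathbb R^3\times S^1$, with coordinates $(x,\theta)$. Let $\chi(x)$ be a real cutoff equal to $1$ near the support of $\varphi$. Put
$$T_1=\chi P,\qquad T_2=\chi\big(-i\partial_\theta-\tfrac12\big)^4,\qquad T_3=(1-\chi)\Delta_Q^2,\qquad T_4=1-\chi,$$
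and $H=\sum T_j^*T_j$. This operator is nonnegative and elliptic of order eight.

If $H\psi=0$ for a function $\psi$ on $S^4$, then $T_2\psi=T_4\psi=0$. Since $-i\partial_\theta-\frac12$ is injective on $C^\infty(S^1)$, it follows that $\psi=0$. The spectrum of $H$ is discrete, so it lies in $(0,\infty)$.

Now let $\Psi=\varphi(x)e^{i\theta/2}$, normalized in $L^2$. Although $\Psi$ is defined only up to sign, $\overline\Psi\,f\Psi$ is single-valued and compactly supported in the tubular neighbourhood. Hence $\omega(f)=\int\overline\Psi\,f\Psi\,\mu$ is a state on $\mathcal A$. Every $T_j$ annihilates $\Psi$, so $\omega(fH)=0$ for all $f$. $\square$

## Appendix A Weighted estimates

We use the following case of the Carleman estimate of Nakić, Rose and Tautenhahn [NRT19], which refines that of Escauriaza and Vessella [EV03].

*Let $P$ be a second order operator on $\mathbb B$ with bounded complex lower order coefficients. Assume that its principal coefficient matrix is real, symmetric, equal to the identity at $0$, and has a sufficiently small Lipschitz constant, depending only on $n$. Then for $\alpha\ge\alpha_0$ and $v\in C_c^\infty(\mathbb B\setminus0)$,*
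$$\int\big(\alpha\,w^{1-2\alpha}|\nabla v|^2+\alpha^3w^{-1-2\alpha}|v|^2\big)\le C\int w^{2-2\alpha}|Pv|^2. \tag{A.1}$$
*The constants $C$ and $\alpha_0$ depend only on $n$ and on the bounds for the coefficients.*

*Proof of Lemma 3.1.* (a) With $\alpha=k+1$, (A.1) reads
$$k^{3/2}\|v\|_{-k-3/2}+k^{1/2}\|\nabla v\|_{-k-1/2}\lesssim\|P_xv\|_{-k}.$$
The elliptic $H^2$-estimate, applied to $w^{-k+1/2}v$, then gives
$$\|\nabla^2v\|_{-k+1/2}\lesssim\|P_xv\|_{-k}+k\|\nabla v\|_{-k-1/2}+k^2\|v\|_{-k-3/2}\lesssim k^{1/2}\|P_xv\|_{-k}.$$

(b) By duality, the distance of $h$ from $\mathcal M_k(x)$ is the supremum of $|\int hP_xv|/\|P_xv\|_{-k}$ over $v\in C_c^\infty(\mathbb B\setminus0)$. Now use $|\int hP_xv|\le\|P_x^th\|_{k+3/2}\|v\|_{-k-3/2}$ and (a).

(c) Fix $x_1$, and norm $\mathcal Y_k$ by $\|P_{x_1}v\|_{-k}$. By (a) and (3.1), $P_x:\mathcal Y_k\to L^2_{-k}$ is a smooth family of bounded operators. It is isometric at $x_1$, and its first and second derivatives there are $O(k^{1/2})$. So the projection $P_x(P_x^*P_x)^{-1}P_x^*$ onto its range is smooth near $x_1$. Its first derivatives at $x_1$ are $O(k^{1/2})$, and its second derivatives are $O(k)$. The antiunitary map $h\mapsto w^{2k}\overline h$ takes $\mathcal M_k(x)$ onto the orthogonal complement of that range. This proves (c).

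(d), (e) Cover $\mathbb B_{3/4}\setminus0$, respectively $\mathbb B_{1/2}\setminus0$, by balls with centres $z$ and radii $|z|/100k$, such that the doubled balls have bounded overlap. On each doubled ball the weights are constant up to a factor bounded independently of $k$. After rescaling such a ball to unit size, the operators $P_x^t$ are uniformly elliptic, with uniformly bounded smooth coefficients. Apply the interior elliptic estimates on each ball and sum. $\square$
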